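\documentclass[aps,prl,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent{\underline{\textbf{#1}}}:}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Kondo Temperature across the Singlet Resonance in an SU($N$) Cold Atom Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether the Kondo effect can be seen in a cold Fermi gas depends on how far the Kondo temperature $T_K$ can be raised by tuning the exchange interaction. Light has been predicted to drive the singlet scattering length through a resonance, but the usual exponential formula for $T_K$ fails there. For an impurity with $N$ nuclear spin states, the susceptibility is obtained here at any fixed coupling and temperature, to leading order in $1/N$ and with a proven error bound. The resulting $T_K$ contains no cutoff, is smooth across the resonance, and is proportional to $N$. On resonance $T_K=(4/\pi^2)NT_F$, so the Fermi temperature is not an upper limit. Explicit inequalities, valid for every $N$, fix the resonant impurity energy to within $\epsilon_F/6$. For $N=6$, as in $^{173}$Yb, they place the Kondo scale measured at half polarization above $0.39\,T_F$ on resonance, and above $2\,T_F$ at $k_F(a_S-a_T)=2$.
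\end{abstract}

\maketitle

\head{Introduction}
Tunable interactions allow a cold gas to carry the Kondo problem \cite{Hewson} to couplings far beyond those found in metals. In alkaline-earth-like atoms the exchange interaction can be modified by confinement \cite{Zhang,Riegger}, and schemes using laser dressing \cite{KKA,Yang} or lattice shaking \cite{Xu} have been proposed. In particular, Kuzmenko, Kuzmenko and Avishai \cite{KKA} predicted that light drives the singlet scattering length $a_S$ of a $^{173}$Yb($^1$S$_0$)--$^{173}$Yb($^3$P$_0$) pair through a resonance, while the triplet length $a_T$ hardly changes. They estimated
\begin{equation}
T_K=D_0\exp\Big(-\frac{\pi}{6k_F(a_T-a_S)}\Big),
\label{old}
\end{equation}
with a cutoff $D_0<T_F$, and found no Kondo effect for $a_S>a_T$.

Much less is known about the resonance itself, where Eq.~(\ref{old}) merely returns the cutoff. The perturbative scaling of Ref.~\cite{Zhang} reaches $T_K\sim0.1\,T_F$ and leaves large or divergent exchange as an open problem. A Kondo scale of about $0.1\,T_F$ was found numerically for a spin-$\frac12$ Anderson model \cite{Bauer}. There are also universal results for an orbital Kondo scheme \cite{Nishida} and numerical studies of small or one-dimensional lattices \cite{Goto,Amaricci,Maki}. Conventional large-$N$ theory \cite{Bickers,Parcollet} scales the exchange as $1/N$, and so does not cover a resonant two-body amplitude.

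The aim of this work is to find $T_K$ without expanding in the exchange. We define it by the zero-temperature impurity susceptibility and show that, for large $N$ at fixed $k_F(a_T-a_S)$,
\begin{equation}
\frac{T_K}{T_F}=\frac{2N}{\pi}\,
\frac{(1-\delta\cot\delta)^2}{\delta-\sin\delta\cos\delta},
\label{main}
\end{equation}
where $\tan\delta=k_F(a_T-a_S)$ and $0<\delta<\pi$. The proof consists of upper and lower bounds on the free energy that meet as $N\to\infty$. It applies on both sides of the resonance and extends to any temperature. A simpler lower bound gives explicit numbers for $N=6$.

\head{Description of the system}
Ground-state atoms with nuclear spin $I$ form an ideal three-dimensional Fermi gas with $N=2I+1$ equally populated components $m=-I,\dots,I$. One excited atom with the same spin is trapped tightly enough to act as a static impurity. The lengths $a_S$ and $a_T$ describe scattering off this trapped atom in antisymmetric and symmetric spin states. (The trap renormalizes their free-space values \cite{Bauer}.) The resonance is assumed to be broad.

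Energies are measured in units of $\epsilon_F$, temperatures in units of $T_F$, and wave numbers in units of $k_F$. The Fermi function is $f(\epsilon)=1/(e^{(\epsilon-\zeta)/T}+1)$, with $\zeta=1$ at $T=0$. The gas fills a sphere of radius $L$. The limit $L\to\infty$ is always taken first, and terms that vanish in it are omitted.

\head{Kondo Hamiltonian}
Only $s$ waves exchange spin with the impurity. We represent the interaction by boundary conditions on the radial function $u(R)$ at $R=a_T$:
\[
u=0\ \ \text{(triplet)},\qquad u'=\frac{u}{a_T-a_S}\ \ \text{(singlet)}.
\]
The zero-energy solutions are $R-a_T$ and $R-a_S$, as required, and there are no deep molecular levels. To first order in $a_T-a_S$ this is the Coqblin--Schrieffer interaction used in Ref.~\cite{KKA}. With $r=k_F(R-a_T)$, a single coupling remains,
\begin{equation}
x=\frac{1}{k_F(a_T-a_S)}=\cot\delta ,
\end{equation}
and the resonance lies at $x=0$.

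Let $\psi_m(r)$ be the radial field operator, $\psi_m\equiv\psi_m(0)$ and $n_m=\psi_m^\dagger\psi_m$. Write a state as $\Psi=\sum_m|m\rangle\Psi_m$, where $|m\rangle$ refers to the impurity and $\Psi_m$ to the gas. The triplet condition reads
\begin{equation}
\psi_{m'}\Psi_m=-\psi_m\Psi_{m'}\quad\text{for all }m,m'.
\label{constraint}
\end{equation}
We call such states, and their mixtures, admissible. Their energy is the expectation value of $H=\sum_mH_m(x)$, where
\begin{equation}
H_m(x)=\int dr\,\big[\partial_r\psi_m^\dagger\partial_r\psi_m
-\zeta\psi_m^\dagger\psi_m\big](r)+x\,n_m .
\end{equation}
The singlet condition follows by varying this energy. All the exchange is thus contained in the constraint (\ref{constraint}), and no cutoff is needed.

\head{Impurity susceptibility}
Let $b=I_z/I$ act on the impurity, with eigenvalues $b_m=m/I$, and put
\[
\sigma^2=\frac1N\sum_mb_m^2=\frac{I+1}{3I}\in\big[\tfrac13,1\big].
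\]
Let $G(P)$ be the minimum of $\av{H}-TS$ over admissible states with polarization $\av{b}=P$, where $S$ is the entropy. Free energies are counted from that of a gas with $u=0$ in every channel. The function $G$ is even and convex, and $G(0)$ is the equilibrium value. The work needed to polarize the impurity defines a temperature,
\begin{equation}
\Theta(P)=\frac{2\sigma^2}{P^2}\,\big[G(P)-G(0)\big].
\label{Theta}
\end{equation}
For $P\to0$, the susceptibility to a Zeeman term $-BI_z$ on the impurity is $\chi=I(I+1)/(3\Theta)$. In this limit a free moment has $\Theta=T$, which is Curie's law. For a screened moment, the value of $\Theta$ at $T=0$ is the usual susceptibility definition of $T_K$ \cite{Hewson}. We write $T_K(P)$ for $\Theta(P)$ at $T=0$.

\head{Singlet Fermi sea}
Consider first one component governed by $H_m(x)$, without the constraint. This is the known problem of a static spinless scatterer \cite{Fumi,Liu}. The continuum modes have energy $k^2$ and weight $|u_k(0)|^2=(2/\pi)k^2/(k^2+x^2)$. For $x<0$ there is also a bound state, with energy $-x^2$ and weight $2|x|$. The free energy $F(x)$ vanishes at $x=+\infty$, and its derivative $\rho=F'=\av{n_m}$ is
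\begin{align}
\rho(x)&=\frac2\pi\int_0^\infty\frac{k^2f(k^2)\,dk}{k^2+x^2}
+2|x|\,\theta(-x)f(-x^2)\nonumber\\
&=\frac2\pi\int_0^\infty f(k^2)\,dk-xf(-x^2)\nonumber\\
&\quad-\frac{2x^2}{\pi}\int_0^\infty
\frac{f(k^2)-f(-x^2)}{k^2+x^2}\,dk .
\label{rho}
\end{align}
The second form shows that $F$ is smooth at $x=0$. Put $\lambda=-F''$. At $T=0$,
\begin{gather}
F=-\frac{(1+x^2)\delta-x}{\pi},\qquad
\rho=\frac2\pi(1-x\delta),\nonumber\\
\lambda=\frac2\pi(\delta-\sin\delta\cos\delta).
\label{T0}
\end{gather}
At $T>0$ these quantities are averages of zero-temperature ones over the chemical potential. Hence $\rho>0$ and $\lambda>0$ at all $T$.

Below, $C$, $C_0$ and the constants in $O(\cdot)$ depend on $x$, $T$ and $\zeta$, but never on $N$ or $P$. Since $F$ is smooth and $F(y)\ge-C(1+y^2)$, the function
\[
J(t)=F(x)-t\rho-F(x-t)
\]
satisfies
\begin{equation}
J(t)=\tfrac12\lambda t^2+O(|t|^3),\quad
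J(t)\le C_0t^2\ \text{ for all real }t.
\label{J}
\end{equation}

\head{Variational state}
Since fermion fields anticommute, $\Psi_m=\psi_m\Phi$ solves Eq.~(\ref{constraint}) for any $\Phi$. This state binds a hole to the impurity, as does the Varma--Yafet ansatz \cite{VY}. Here the hole is made in a sea that already carries the full singlet phase shift.

Choose numbers $x_m$, and let $\omega_0$ be the equilibrium state of $\sum_mH_m(x_m)$. Define the admissible state
\[
\omega=\frac{V\omega_0V^\dagger}{\sum_m\rho(x_m)},\qquad
V=\sum_m|m\rangle\psi_m .
\]
The impurity is in state $m$ with probability $p_m=\rho(x_m)/\sum_{m'}\rho(x_{m'})$. The gas is then in the state $\omega_m=\psi_m\omega_0\psi_m^\dagger/\rho(x_m)$, which differs from $\omega_0$ only in component $m$. By Wick's theorem $\omega_m$ is Gaussian, and the one-body density matrix $\Gamma$ of that component is replaced by
\begin{equation}
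\Gamma(r,r')-\Gamma(r,0)\Gamma(0,r')/\Gamma(0,0).
\label{rankone}
\end{equation}
This changes the energy by $w(x_m)-(x-x_m)\rho(x_m)$, where
\[
w(y)=\frac{1}{\rho(y)}\sum_j|u_j(0)|^2f(\epsilon_j)^2\,(\zeta-\epsilon_j)
\]
and $j$ runs over the modes of $H_m(y)$. At $T=0$,
\begin{equation}
w(x)=1+x^2-\frac{2}{3\pi\rho(x)} .
\end{equation}

The change (\ref{rankone}) has rank one, so the old and new occupation numbers interlace. The entropy therefore falls by at most $\ln2$, the total rise of the binary entropy function. Also $S(\omega)\ge\sum_mp_mS(\omega_m)$, because a projective measurement does not increase the average entropy of the conditional states \cite{Lindblad}. For $P=\sum_mb_mp_m$ we obtain
\begin{align}
G(P)\le{}&\sum_m\big[F(x_m)+(x-x_m)\rho(x_m)\big]+T\ln2\nonumber\\
&+\sum_mp_m\big[w(x_m)-(x-x_m)\rho(x_m)\big].
\label{trial}
\end{align}
The choice $x_m=x$ gives
\begin{equation}
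G(0)\le NF(x)+w(x)+T\ln2 .
\label{up0}
\end{equation}
The choice $x_m=x-tb_m$ gives $P=t\lambda\sigma^2/\rho+O(t^2)$. The first sum in Eq.~(\ref{trial}) is then $NF+\frac12N\lambda\sigma^2t^2+O(N|t|^3)$, and the second is bounded. Thus, for small $P>0$,
\begin{equation}
G(P)\le NF+\frac{N\rho^2P^2}{2\lambda\sigma^2}+C(NP^3+1).
\label{upP}
\end{equation}

\head{Lower bound for any $N$}
Equation (\ref{constraint}) implies $\|\psi_{m'}\Psi_m\|=\|\psi_m\Psi_{m'}\|$. For any real $\kappa$, the operator
\[
\kappa\sum_{m\ne m'}\mathrm{sgn}(m-m')\,|m\rangle\langle m|\,n_{m'}
\]
therefore has zero mean in admissible states and may be added to $H$. When the impurity is in state $m$, there are now $I+m$ components with coupling $x+\kappa$ and $I-m$ with coupling $x-\kappa$. Component $m$ itself obeys $\psi_m\Psi_m=0$, so its free energy is nonnegative. The total entropy exceeds the average entropy of the conditional gas states by at most $\ln N$. Applying the Gibbs variational principle to each conditional state yields
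\begin{align}
G(P)\ge{}&I\big[(1+P)F(x+\kappa)+(1-P)F(x-\kappa)\big]\nonumber\\
&-T\ln N .
\label{lowN}
\end{align}
With $\kappa=0$ and Eq.~(\ref{up0}), this shows that
\begin{equation}
G(0)=NF+O(\ln N).
\label{G0}
\end{equation}

\head{Lower bound for large $N$}
We now prove that Eq.~(\ref{upP}) is asymptotically sharp. The idea is that the constraint locks the impurity polarization to the polarization of the gas at $r=0$, whose cost is known.

Take an admissible state with $\av{b}=P$, where $P>0$ is small. Trace out the impurity and write the free energy of the gas as $NF+D$, so that $D\ge0$. The free energy of the full state is at least $NF+D-T\ln N$. We claim that
\begin{equation}
D\ge\frac{N\rho^2P^2}{2\lambda\sigma^2}-C\Big(NP^3+\frac1P\Big).
\label{claim}
\end{equation}
We may assume $D\le N\rho^2P^2/(2\lambda\sigma^2)$, since otherwise there is nothing to prove. Let $D_m\ge0$ be the free energy excess of the reduced state of component $m$. Subadditivity of entropy gives $\sum_mD_m\le D$.

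\emph{(i) Slow and fast modes.}
Put $K=P^{-2}$, with $P$ so small that $K^2\ge2|\zeta|$. Split $\psi_m=\alpha_m+\beta_m$, where $\beta_m$ contains the modes of $H_m(x)$ with $k>K$ and $\alpha_m$ contains all the others. Then
\[
g\equiv\{\alpha_m,\alpha_m^\dagger\}\le CK,\qquad
\sum_{k>K}\frac{|u_k(0)|^2}{k^2-\zeta}\le\frac{4}{\pi K}.
\]
By the second inequality, the rank-one term $-\frac K4\beta_m^\dagger\beta_m$ removes less than half of the one-body Hamiltonian of the fast modes. The perturbed levels thus stay at least $K^2/4$ above the chemical potential. They interlace with the unperturbed ones, so the free energy drops by at most $Te^{-K^2/4T}\le4T^2P^4$. The Gibbs principle gives $\frac K4\av{\beta_m^\dagger\beta_m}\le D_m+4T^2P^4$, and hence
\begin{equation}
\sum_m\av{\beta_m^\dagger\beta_m}\le CNP^4 .
\label{fast}
\end{equation}
The same estimate shows that the equilibrium value $\bar\rho$ of $\alpha_m^\dagger\alpha_m$ is $\rho+O(P^6)$.

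Put $A_m=\alpha_m^\dagger\alpha_m-\bar\rho$. In any state of component $m$ with excess $D_m$, the Gibbs principle for $H_m(x-t)$ reads $t\av{n_m-\rho}\le D_m+J(t)$. Replace the fast modes by their equilibrium state. This does not increase $D_m$, and it turns $\av{n_m-\rho}$ into $\av{A_m}$. Therefore
\begin{equation}
t\av{A_m}\le D_m+J(t)\quad\text{for all real }t.
\label{slow}
\end{equation}
In particular, $t=1$ gives $\sum_m\av{\alpha_m^\dagger\alpha_m}\le CN$.

\emph{(ii) Fluctuations.}
Let $Y=\sum_ms_mA_m$ with $|s_m|\le1$. Divide the components into two groups, so that $Y=Y_1+Y_2$, and measure $Y_2$. By strong subadditivity \cite{LR}, the conditional states of group 1 have average entropy at least $S_{12}-S_2$. Their average free energy excess is thus at most $D$ minus the excess of group 2, and so at most $D$.

For the outcome $y$, apply Eq.~(\ref{slow}) to each component of group 1 with $t=\tau ys_m$. Summing, averaging over $y$ and using Eq.~(\ref{J}), we find
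\[
\tau\av{Y_1Y_2}\le D+C_0N\tau^2\av{Y_2^2}.
\]
Now average over all $2^N$ divisions. With $Q=\sum_ms_m^2A_m^2$, this replaces $Y_1Y_2$ by $(Y^2-Q)/4$ and $Y_2^2$ by $(Y^2+Q)/4$. The choice $\tau=1/(2C_0N)$ gives
\[
\av{Y^2}\le16C_0ND+3\av{Q}.
\]
Since $(\alpha_m^\dagger\alpha_m)^2=g\,\alpha_m^\dagger\alpha_m$, we have $\av{Q}\le CNK$. Introduce the commuting operators
\[
\nu=\frac1N\sum_m\alpha_m^\dagger\alpha_m,\qquad
\nu_b=\frac1N\sum_mb_m\alpha_m^\dagger\alpha_m .
\]
Taking $s_m=1$ and then $s_m=b_m$, and using $\sum_mb_m=0$, we obtain
\begin{equation}
\av{(\nu-\bar\rho)^2}+\av{\nu_b^2}\le C\eta,\qquad
\eta=P^2+\frac{1}{NP^2}.
\label{fluct}
\end{equation}

\emph{(iii) Locking of the polarizations.}
Purify the state with a spectator system, and put $v_{mm'}=\alpha_{m'}\Psi_m$. By step (i) and the constraint (\ref{constraint}),
\begin{gather}
\sum_{m,m'}\|v_{mm'}\|^2\le CN,\nonumber\\
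\sum_{m,m'}\|v_{mm'}+v_{m'm}\|^2
\le4\sum_m\av{\beta_m^\dagger\beta_m}\le CNP^4 .
\label{v}
\end{gather}
Let $\phi(y)=1/\max(y,\bar\rho/2)$ and $W=\phi(\nu+g/N)$, so that $\|W\|\le2/\bar\rho$. Each $\alpha_m$ lowers $\nu$ by $g/N$, and hence $W\alpha_m=\alpha_m\phi(\nu)$. It follows that
\begin{align*}
\frac1N\sum_{m,m'}b_m\langle v_{mm'}|W|v_{mm'}\rangle&=\av{b\,\nu\phi(\nu)},\\
\frac1N\sum_{m,m'}b_m\langle v_{m'm}|W|v_{m'm}\rangle&=\av{\nu_b\,\phi(\nu)}.
\end{align*}
By Eq.~(\ref{v}) and the Cauchy--Schwarz inequality, the left sides differ by $O(P^2)$. On the right sides we use, for $y\ge0$,
\[
0\le1-y\phi(y)\le\frac{4(y-\bar\rho)^2}{\bar\rho^2},\quad
\Big|\phi(y)-\frac1{\bar\rho}\Big|\le\frac{2|y-\bar\rho|}{\bar\rho^2}.
\]
By Eq.~(\ref{fluct}), the right sides equal $P+O(\eta)$ and $\av{\nu_b}/\bar\rho+O(\eta)$, respectively. Thus
\begin{equation}
\av{\nu_b}=\rho P+O(\eta).
\label{lock}
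\end{equation}

\emph{(iv) Cost of the polarization.}
Sum Eq.~(\ref{slow}) over $m$ with $t=t_0b_m$ and $t_0=\rho P/(\lambda\sigma^2)$. This gives
\[
D/N\ge t_0\av{\nu_b}-\tfrac12\lambda\sigma^2t_0^2-Ct_0^3 .
\]
Inserting Eq.~(\ref{lock}) proves the claim (\ref{claim}).

\head{Kondo temperature}
We combine Eqs.~(\ref{upP}), (\ref{G0}) and (\ref{claim}). The terms $O(\ln N)$ can be absorbed, because $NP^3+1/P\ge N^{1/4}$. For every $x$, $T\ge0$ and $\zeta$ as above, there are therefore constants $C$ and $P_0>0$ such that, for all $N\ge2$ and $0<P\le P_0$,
\begin{equation}
\boxed{\ \Big|\frac{\Theta(P)}{N}-\frac{\rho^2}{\lambda}\Big|
\le C\Big(P+\frac{1}{NP^3}\Big).\ }
\label{result}
\end{equation}
Letting $N\to\infty$ and then $P\to0$ gives $\Theta/N\to\rho^2/\lambda$. The two limits may also be taken together: for $P=N^{-1/4}$ the relative error is $O(N^{-1/4})$.

At $T=0$, Eq.~(\ref{T0}) turns this result into Eq.~(\ref{main}). Its limiting forms are
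\begin{equation}
\frac{T_K}{NT_F}\simeq
\begin{cases}
k_F(a_T-a_S)/(3\pi), & x\gg1,\\[2pt]
4/\pi^2, & x=0,\\[2pt]
2/[k_F(a_S-a_T)]^2, & x\ll-1 .
\end{cases}
\end{equation}
In the first line $N\to\infty$ is taken before $x$ becomes large. The exponential law (\ref{old}) belongs to the opposite regime, $x\gtrsim N$.

Three consequences follow. First, $T_K$ is not limited by $T_F$. According to Eq.~(\ref{lock}), the impurity cannot be polarized without distorting all $N$ Fermi seas, and their costs add.

Second, equilibrium screening does not stop at the resonance. For $a_S>a_T$ the shallow singlet level is populated, and the Kondo state evolves smoothly into a bound cluster. The ferromagnetic regime of Ref.~\cite{KKA} describes the metastable branch on which that level stays empty.

Third, at large $N$ the screening survives above $T_F$. On resonance, Eq.~(\ref{rho}) gives
\begin{equation}
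\Theta=\frac{4N}{\pi^2f(0)}\Big[\int_0^\infty f(k^2)\,dk\Big]^2 .
\end{equation}
At any fixed $T/T_F$, the susceptibility is smaller than the Curie value by a factor of order $1/N$.

For finite $N$, Eqs.~(\ref{up0}) and (\ref{lowN}) contain no unspecified constants. On resonance they confine the ground-state energy to
\begin{equation}
-\frac{N-1}{2}\le G(0)\le-\frac{N-1}{2}+\frac16 .
\end{equation}
For $N=6$ this fixes it to $\pm3.5\%$. For any $x$ and $\kappa$ they give
\begin{align}
T_K(P)\ge\frac{2\sigma^2}{P^2}\Big\{&I(1+P)F(x+\kappa)-NF(x)\nonumber\\
&+I(1-P)F(x-\kappa)-w(x)\Big\}.
\label{finite}
\end{align}
At $P=1$ the constraint forces $u=0$ for all components, so $G(1)=0$. Then $T_K(1)=-2\sigma^2G(0)$ is bounded on both sides.

Table~\ref{tab} evaluates these expressions for $^{173}$Yb, where $\sigma^2=7/15$. At half polarization, the resonant Kondo scale is at least $3.9$ times the target $0.1\,T_F$ set in Ref.~\cite{KKA}. At $k_F(a_S-a_T)=2$ it exceeds $2\,T_F$, which is more than Eq.~(\ref{old}) allows at any coupling.

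\begin{table}[htb]
\caption{Bounds on $T_K(P)/T_F$ for $N=6$. The value of $\kappa$ used in Eq.~(\ref{finite}) is in parentheses. The last column is the leading large-$N$ term (\ref{main}), which is not a bound.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$x$ & $P=\frac12$ & $P=\frac45$ & $P=1$ & Eq.~(\ref{main})\\[2pt]
\hline
$\frac12$ & -- & $>0.22\ (\frac34)$ & $1.10$--$1.32$ & $1.08$\\[2pt]
$0$ & $>0.39\ (\frac13)$ & $>0.96\ (\frac34)$ & $2.17$--$2.34$ & $2.43$\\[2pt]
$-\frac12$ & $>2.16\ (\frac12)$ & $>2.77\ (1)$ & $4.41$--$4.53$ & $6.38$
\end{tabular}
\end{ruledtabular}
\end{table}

\head{Conclusions}
Resonant exchange can be written as a linear constraint on otherwise free fermions. In this form the impurity susceptibility has been found at large $N$ for every fixed coupling and temperature. The Kondo temperature is a universal function of $k_F(a_T-a_S)$ times $NT_F$, so a large nuclear spin lifts it above the Fermi temperature. The result does not depend on the means by which $a_S$ is tuned.

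The analysis has three limitations. For $N=6$ we have bounds at finite polarization, and the zero-field value $2.43\,T_F$ is only the leading term in $1/N$. When $T_K\gtrsim T_F$, other definitions of the Kondo scale, such as a spectral width, need not agree with the one based on the impurity susceptibility. Finally, motion of the impurity, finite-range corrections and interactions among the itinerant atoms lie outside the model.

\subsection*{About spontaneous emission}

The lifetime in the control light was left open in Ref.~\cite{KKA}. Its resonant collisional part follows from the bounds above, through the known relation between two-body loss and contact \cite{BP}.

The induced coupling $V_0$ of Ref.~\cite{KKA} is inversely proportional to the detuning $\Delta\omega$. If the intermediate state decays at a rate $\gamma\ll\Delta\omega$, then $V_0$ becomes $V_0(1-i\gamma/2\Delta\omega)$, and $x$ acquires an imaginary part. To first order in $\gamma$, the singlet loss rate is
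\begin{equation}
\hbar\Gamma_{\rm loss}=\xi\,\frac{\gamma}{\Delta\omega}\,\av{n}\,\epsilon_F,\qquad
\xi=V_0\frac{dx}{dV_0},
\label{loss}
\end{equation}
where $n=\sum_mn_m$. Use the ground state at coupling $x$ as a trial state at $x-t$. Equations (\ref{up0}) and (\ref{lowN}) then give
\[
t\av{n}\le NF(x)+w(x)-(N-1)F(x-t).
\]
For $N=6$ and $x=0$, the choices $t=\pm\frac14$ yield $1.9<\av{n}<4.6$. The loss thus stays finite although $a_S$ diverges.

For large $N$, the choices $t=\pm N^{-1/2}$ yield $\av{n}=N\rho+O(\sqrt N)$. On resonance, in ordinary units,
\begin{equation}
\frac{k_BT_K}{\hbar\Gamma_{\rm loss}}\to\frac{2}{\pi\xi}\,\frac{\Delta\omega}{\gamma}.
\end{equation}
The free-space lengths of Ref.~\cite{KKA} give $x\approx-1.35$ without light at $T_F=100$~nK, which suggests that $\xi$ is of order one.

One-body losses must be added to Eq.~(\ref{loss}). The photon energy proposed in Ref.~\cite{KKA}, $4.41$~eV, exceeds the ionization threshold of the $^3$P$_0$ state, $4.11$~eV according to the energies quoted there. A different optical transition may therefore be needed in practice.

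\end{document}
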